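# Dark matter detection with a lead sundial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inelastic dark matter can be excited in lead outside a detector and then decay inside it to a monochromatic photon. We show that the position of the decay carries much of the available information, provided the lead is gathered into one block. The excited states then form a plume that turns once per sidereal day. We prove that a single block is the optimal arrangement of a small amount of lead, and that in a large detector the best attainable significance scales as the 5/6 power of the lead volume. For a JUNO-sized detector, a TeV WIMP with a splitting of at least 350 keV, and the standard halo, we compare a block on the celestial polar axis with the previously proposed lead shell. The block reduces the exposure needed to detect the signal from the lead by factors of at least 23, 9 and 2.7 for 10, 100 and 1000 m³. These bounds do not depend on the interaction or the nuclear form factor. Estimates with an explicit angular distribution are more than twice as large. In those estimates, over half of the information survives when the static background is left entirely unknown.

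## I. Introduction

A WIMP $\chi$ that scatters only into a heavier partner $\chi^*$ [1] can evade nuclear recoil searches, because a splitting $\delta$ of a few hundred keV requires both a fast particle and a heavy nucleus. If the decay $\chi^*\to\chi\gamma$ is allowed, the scattering and the detection can take place in different materials [2, 3].

Pospelov, Weiner and Yavin [4] proposed using the lead shield of a double beta decay experiment as the target. Their simulation gave a sidereal modulation of up to 30% with an extra slab of lead. Eby, Fox, Harnik and Kribs [5] used the Earth as the target and a large neutrino detector to see the photon (see also [6]). Graham, Ramani and Wong [7] combined the two ideas. They surrounded a neutrino detector with a spherical shell of lead or uranium and considered a search for the resulting line. Following the 248 keV recoil reported by LZ [8], such supplements have been put forward as a test of its inelastic interpretation and as a way to measure the $\chi^*$ lifetime [9].

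As far as we know, these proposals do not use the position of the decay. With a shell there is little reason to, since it lights the detector almost uniformly. A compact block instead lights a cone pointing down the WIMP wind, and the cone moves through the detector like the shadow on a sundial. The closest earlier idea is that of Lin and Finkbeiner [10], who obtained the direction of $\chi^*$ from a recoil and a photon seen in the same detector. Here the known position of the block replaces the recoil, so the target can be passive and the decay length can be many kilometers.

In this paper we determine how a given amount of lead should be arranged, and how much is gained over the shell of Ref. [7]. Section II gives the scaling argument and our assumptions. Section III bounds the angular spread of the excited states, and Section IV derives the density of decays. Section V contains the optimization and the main bound, Eq. (17). Section VI treats the modulation, and Section VII concludes. All results are analytic, apart from one-dimensional integrals evaluated by hand.

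## II. Models

### A. Heuristics

A weak signal of density $s$ on a uniform background has a squared significance proportional to $\int s^2d^3x$. Spread a volume $V$ of lead around a detector of radius $R$. Then $s\propto V/R^2$ over a volume of order $R^3$, and the integral scales as $V^2/R$.

Now gather the lead at a distance $d\ll R$ from the detector, and let it emit into a solid angle $\Omega$. At distance $\rho$ the density is $s\propto V/(\Omega\rho^2)$, and the integral scales as $V^2/(\Omega d)$. The gain is of order $R/(\Omega d)$. A counting experiment misses most of it, because the total number of decays changes only by a factor of a few.

### B. Lifetimes and the halo

Two ranges of lifetime are of interest. An excited Higgsino travels of order 10 km [7], although solar capture disfavors the thermal Higgsino below $\delta\simeq566$ keV [11]. The magnetic dipole model used in Ref. [4] gives a flight of about 0.6 m when fitted to the LZ event [12]. Our results for large detectors assume a flight much longer than the apparatus. Those for small detectors cover both cases. None depends on the LZ event being a signal.

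We assume unpolarized scattering, a WIMP heavier than the nucleus, and negligible rescattering. The halo is a Maxwellian with most probable speed $\bar v=220$ km/s, truncated at $v_e=544$ km/s. The laboratory moves through it at $v_o=232$ km/s.

Let $\hat z$ point to the south celestial pole. The wind blows along a unit vector $\hat e(t)$, which circles $\hat z$ once per sidereal day at an angle $\alpha=42^\circ$. We hold $v_o$ and $\alpha$ at these annual mean values.

## III. Scattering in lead

We need only one property of the excited states, the mean cosine $\bar c$ between their direction $\hat n$ and the wind. It can be bounded without knowing the cross section.

Scattering requires a speed $v>v_{\rm th}=\sqrt{2\delta/M_{N\chi}}$, where $M_{N\chi}$ is the reduced mass. At fixed $v$, the variable $\xi=1-\hat v\cdot\hat e$ is distributed as $e^{-\kappa_v\xi}$ on $0\le\xi\le\Delta_v$, where

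$$\kappa_v=\frac{2vv_o}{\bar v^2},\qquad \Delta_v=\frac{v_e^2-(v-v_o)^2}{2vv_o}.\tag{1}$$

For the splittings considered here $\Delta_v<2$. The mean of $\xi$ is

$$\bar\xi(v)=\frac1{\kappa_v}-\frac{\Delta_v}{e^{\kappa_v\Delta_v}-1}.\tag{2}$$

As $v$ grows, $\kappa_v$ increases and $\Delta_v$ decreases. Both changes lower the mean, so $\bar\xi(v)\le\bar\xi(v_{\rm th})$.

The outgoing velocity is $\vec u=(m_\chi\vec v+m_N\vec v\,')/(m_\chi+m_N)$, with $v'^2=v^2-v_{\rm th}^2$. The deflection angle $\gamma$ therefore obeys

$$\sin\gamma\le\sin\gamma_{\max}=\frac{m_N}{m_\chi}\sqrt{1-\frac{v_{\rm th}^2}{(v_e+v_o)^2}}.\tag{3}$$

The azimuth of the deflection is uniform. At fixed $v$ and fixed recoil energy, the mean of $\hat n\cdot\hat e$ is then $[1-\bar\xi(v)]\cos\gamma$. The cross section, the form factor and the decay probability only assign positive weights to these two variables. Hence the outgoing distribution is symmetric about $\hat e$, and

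$$\bar c\ \ge\ [1-\bar\xi(v_{\rm th})]\cos\gamma_{\max}.\tag{4}$$

Take $m_\chi=1.1$ TeV, $m_N=193$ GeV and $\delta=350$ keV. Then $v_{\rm th}=619$ km/s, where $\kappa_v=5.93$, $\Delta_v=0.509$ and $\bar\xi=0.142$. Also $\cos\gamma_{\max}=0.994$, so

$$\bar c\ge0.85 .\tag{5}$$

The bound improves with $\delta$ and reaches 0.95 at 500 keV.

When an explicit distribution is useful, we take the benchmark

$$w(\hat n)=\frac{\kappa\,e^{\kappa\,\hat n\cdot\hat e}}{4\pi\sinh\kappa},\qquad\kappa=6.7,\tag{6}$$

which has $\bar c=0.85$. We say so whenever a result depends on this choice.

## IV. Density of decays in the detector

Let the lead fill a region $C$ of volume $V$. It produces excited states at a rate $S$ per unit volume, with normalized velocity distribution $g_t(\vec u)$. We absorb the photon branching ratio and the detection efficiency in $S$.

A state produced at $\vec y$ decays at $\vec y+\vec ut'$ with probability $e^{-t'/\tau}dt'/\tau$. Writing $\vec x-\vec y=\rho\hat n$ and integrating over $t'$ gives the rate of decays per unit volume,

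$$s(\vec x,t)=S\int_C\frac{d^3y}{\rho^2}\int du\,u^2g_t(u\hat n)\,\frac{e^{-\rho/u\tau}}{u\tau}.\tag{7}$$

If the spread of $\rho$ is small compared with $u\tau$, the inner integral does not depend on $\rho$. We write it as $w_t(\hat n)/\ell$ with $\int w_t\,d\Omega=1$. For long lifetimes $\ell$ is the harmonic mean decay length. Then $s=(S/\ell)\Lambda$, with

$$\Lambda(\vec x,t)=\int_Cd^3y\,\frac{w_t(\hat n)}{\rho^2}=\int d\Omega\;w_t(\hat n)\,\lambda(\vec x,\hat n).\tag{8}$$

Here $\lambda$ is the thickness of lead on the ray that runs from $\vec x$ in the direction $-\hat n$.

Let $b$ be the background rate per unit volume in the energy window of the line, taken to be uniform over the detector $D$. We use the standard method of event weighting [13] and sum a weight $h(\vec x,t)$ over the observed events. The signal shifts this sum by $\int hs$, and the background gives it a variance $b\int h^2$. By the Cauchy–Schwarz inequality the best weight is $h\propto s$. The significance $Z$ after a time $T$ is then given by

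$$Z^2=\frac{S^2T}{\ell^2b}\,J,\qquad J=\Big\langle\int_D\Lambda^2\,d^3x\Big\rangle,\tag{9}$$

where the brackets denote a daily average. For $s\ll b$ and many background events, this is the likelihood ratio test. A counting experiment uses $h=1$, which replaces $J$ by $\langle\int_D\Lambda\rangle^2/V_D$, with $V_D$ the detector volume.

The ratio $G$ of the values of $J$ for two designs is independent of $S$, $\ell$ and $b$. The exposure needed falls by $G$, and the reach in cross section improves by $\sqrt G$.

**The shell.** Let $D$ be a ball of radius $R$, inside a concentric lead shell with radii $r_0\ge R$ and $r_1$. Since $V\ge2\pi r_0(r_1^2-r_0^2)$, a ray with impact parameter $p$ has

$$\lambda=\sqrt{r_1^2-p^2}-\sqrt{r_0^2-p^2}\ \le\ \frac{V}{4\pi r_0\sqrt{r_0^2-p^2}}.$$

The detector volume at this impact parameter is $4\pi k^2dk$, where $k=\sqrt{R^2-p^2}$. Neither quantity depends on $\hat n$, so the total rate does not modulate.

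For the geometry of Ref. [7], $r_0=R$, we find $\int_D\Lambda\le VR/2$. Therefore

$$J_{\rm shell}^{\rm count}\le\frac{3V^2}{16\pi R}.\tag{10}$$

If positions and times are also used, the inequality $\Lambda^2\le\int w\lambda^2d\Omega$ gives

$$J_{\rm shell}\le\frac{V^2}{4\pi r_0^2}\Big(R-q\arctan\frac Rq\Big),\qquad q^2=r_0^2-R^2 .\tag{11}$$

At $r_0=R$ this is only 4/3 of Eq. (10). A large gain thus requires rearranging the lead.

## V. The best use of a given amount of lead

### A. Two ceilings

Equation (8) is a sum of point sources. The triangle inequality for the norm $\sqrt J$ gives

$$J\le V^2\max_{\vec y}j(\vec y),\qquad j(\vec y)=\Big\langle\int_D\frac{w_t^2}{\rho^4}\,d^3x\Big\rangle,\tag{12}$$

where $\vec y$ ranges over the places where lead is allowed. If these are separated from $D$ by a gap, equality is approached as the lead shrinks to the best point. **A single compact block is therefore optimal in the limit of small $V$.** The same argument applies to Eq. (7), so this conclusion holds for any lifetime, halo and detector shape.

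For a spherical detector, $j$ can be reduced further. A ray leaving a point at distance $r$ from the center, at an angle $\psi$ to the inward radius, enters and leaves $D$ at

$$\rho_\pm=r\cos\psi\pm\tfrac12L(\psi),\qquad L(\psi)=2\sqrt{R^2-r^2\sin^2\psi}.$$

We set $L=0$ for rays that miss. Since $\rho_+\rho_-=r^2-R^2$, the radial integral is $1/\rho_--1/\rho_+=L/(r^2-R^2)$, and

$$j=\frac1{r^2-R^2}\int d\Omega\;W(\hat n)\,L,\qquad W=\langle w_t^2\rangle .\tag{13}$$

Because $L\le2R$, lead kept outside a radius $r_0$ has $J\le2RV^2\int w^2d\Omega/(r_0^2-R^2)$. This holds even if the lead is moved to follow the wind.

A second ceiling needs no gap. The Riesz inequality [14] states that for nonnegative functions, $\iint f_1(\vec x)f_2(\vec x-\vec y)f_3(\vec y)$ cannot decrease when each function is replaced by its spherically decreasing rearrangement. We apply it to $\Lambda$ restricted to $D$, the kernel $w/\rho^2$, and the indicator function of $C$.

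The rearranged $C$ is a ball of radius $a=(3V/4\pi)^{1/3}$. Equating the volumes of level sets shows that the rearranged kernel is $A/\rho^2$, with $A^{3/2}=\int w^{3/2}d\Omega/4\pi$. The Cauchy–Schwarz inequality then bounds $J$ by the integral over all space of the squared convolution of these two. Now

$$\int\frac{d^3x}{|\vec x-\vec y|^2|\vec x-\vec y\,'|^2}=\frac{\pi^3}{|\vec y-\vec y\,'|},$$

and the mean inverse distance between two points of a ball is $6/(5a)$. Hence, for every arrangement and every detector,

$$J\le\frac{6\pi^3}{5}A^2\,\frac{V^2}{a}.\tag{14}$$

For the benchmark, the right side is less than $0.78\,V^2/a$.

### B. A block on the polar axis

We now show that a fixed block attains the scaling of Eq. (14). Place a lead ball of radius $a$ at a distance $r\ge R+a$ from the center of the detector, toward the north celestial pole. The inward radius is then $\hat z$, and the axis of the plume stays at $\psi=\alpha$ all day. We require $r\sin\alpha<R$, so that this axis crosses the detector.

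Measure $\rho$ from the center of the block, and let $\theta$ be the angle from $\hat e$. By symmetry, $\Lambda=(V/\rho^2)\,P_\rho(\theta)$. Two moments of $P_\rho$ are known exactly.

The thickness $\lambda$ depends only on $\rho$ and on the angle $\beta$ between $\hat n$ and the position vector. Its integral $\int\lambda\,d\Omega$ equals $\int_Cd^3y/|\vec x-\vec y|^2$, which we write as $V\nu(a/\rho)/\rho^2$. The integral $\int\lambda\cos\beta\,d\Omega$ is the inverse-square field of a uniform ball, which is $V/\rho^2$. Inserting these in Eq. (8) gives

$$\int P_\rho\,d\Omega=\nu(a/\rho),\qquad\int P_\rho\cos\theta\,d\Omega=\bar c .\tag{15}$$

Consider the region $B$ defined by $\psi<\alpha$ and $\rho_-(\alpha)<\rho<\rho_+(\alpha)$. It lies inside $D$, because

$$\rho^2+r^2-2\rho r\cos\psi\le\rho^2+r^2-2\rho r\cos\alpha\le R^2 .$$

On a ring of fixed $\rho$ and $\theta$ with azimuth $\varphi$, we have $\cos\psi=\cos\theta\cos\alpha+\sin\theta\sin\alpha\cos\varphi$. The fraction of the ring with $\psi<\alpha$ is therefore

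$$f(\theta)=\frac1\pi\arccos\Big(\cot\alpha\,\tan\frac\theta2\Big).$$

Choose the weight $h=H/(\rho^2f)$ in $B$ and zero elsewhere, where $H=\max(\cos\theta-\frac12,0)$. Write $I=L(\alpha)/(r^2-R^2)$ for the integral of $d\rho/\rho^2$ across $B$, and $\bar\nu$ for the mean of $\nu$ in this measure. Since $H\ge\cos\theta-\frac12$, Eq. (15) gives

$$\int h\Lambda\,d^3x\ge VI\Big(\bar c-\frac{\bar\nu}2\Big),\qquad\int h^2d^3x=I\int\frac{H^2}{f}\,d\Omega .\tag{16}$$

Appendix A shows that $\bar\nu<1.054$ and $\int(H^2/f)\,d\Omega<2.51\,\pi/12$. Using $J\ge(\int h\Lambda)^2/\int h^2$, we obtain for $\bar c>0.527$

$$\boxed{\,J_{\rm block}\ \ge\ 1.52\,(\bar c-0.527)^2\;V^2\;\frac{2\sqrt{R^2-r^2\sin^2\alpha}}{r^2-R^2}\,}\tag{17}$$

This bound includes the finite size of the block. It holds for every $w$ symmetric about the wind, and the weight that achieves it contains no WIMP parameters.

For a block touching a very large detector, the last factor tends to $\cos\alpha/a$. With Eq. (5), this gives in the limit $R/a\to\infty$

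$$J_{\rm block}\ge0.117\,\frac{V^2}{a},\qquad G\ge1.9\,\frac Ra .\tag{18}$$

The advantage over the shell thus grows without bound. Equations (14) and (18) together show that the optimal significance scales as $V^{5/6}$. In this limit, and for the benchmark, no arrangement can improve on the significance of the polar ball by more than a factor of 2.6.

### C. A JUNO-sized detector

Table I takes $R=17.7$ m [15]. At the latitude of JUNO the block lies due north of the center, $22^\circ$ above the horizontal. The fourth column follows from Eqs. (5) and (17).

The last column is an estimate. It treats the block as a point at its center and uses Eq. (13) with the benchmark, for which

$$W(\psi)=\Big(\frac{\kappa}{4\pi\sinh\kappa}\Big)^2e^{2\kappa\cos\alpha\cos\psi}I_0(2\eta),\qquad\eta=\kappa\sin\alpha\sin\psi .\tag{19}$$

Here $\psi$ is the angle from $\hat z$, and $I_n$ denotes a modified Bessel function.

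| $V$ (m³) | Gap (m) | $r$ (m) | $G$, lower bound | $G$, point estimate |
|---|---|---|---|---|
| 10 | 0 | 19.04 | **23** | 70 |
| 100 | 0 | 20.58 | **9.4** | 26 |
| 1000 | 0 | 23.90 | **2.7** | 7.5 |
| 10 | 3 | 22.04 | **14** | 38 |
| 100 | 3 | 23.58 | **8.4** | 22 |

*Table I. Exposure gain over a shell with the same volume and the same gap between lead and detector. With no gap, the reference is Eq. (10), $J/V^2\le3.37\times10^{-3}\ {\rm m}^{-1}$. With a gap it is Eq. (11), $J/V^2\le1.24\times10^{-3}\ {\rm m}^{-1}$.*

The point estimate is somewhat optimistic. Matching a distribution of the form (6) to the moments (15) multiplies $\int P_\rho^2\,d\Omega$ by about $\nu^3(1-\bar c)/(\nu-\bar c)$, which is 0.87 at $\nu=1.05$. The lower bound is pessimistic, mainly because it discards all events outside $B$.

With a 3 m gap, a very small polar block reaches half of the ceiling given after Eq. (13), again for the benchmark. Following the wind mechanically could then improve $Z$ by at most about 40%.

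Reference [9] approximates a halo perturbed by the Large Magellanic Cloud using $\bar v=260$ km/s and a maximum speed of 954 km/s. At $\delta=500$ keV, Eq. (4) then gives $\bar c\ge0.81$, which lowers the bounds in Table I by a quarter. That approximation describes speeds only, and the true arrival directions could differ.

### D. Small detectors

Suppose the detector and the block are both small compared with their separation $r$ and with the decay length. A thin shell at the same distance gives $\Lambda=V/4\pi r^2$, while the block gives $Vw_t/r^2$. The attenuation is the same for both, so

$$G=(4\pi)^2\,W(\psi),\tag{20}$$

where $\psi$ is now the angle between $\hat z$ and the line from the block to the detector.

Applying the Cauchy–Schwarz inequality with the same $H$ gives $\int_{\theta<60^\circ}w^2d\Omega\ge(12/\pi)(\bar c-\frac12)^2$. Over a day this cone stays within $\psi<102^\circ$, a solid angle of 7.59 sr. Some $\psi$ therefore has $W\ge0.0616$, so $G\ge9.7$ at the best declination.

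The benchmark gives $G=30$, with a broad maximum near $\psi=\alpha$. At Gran Sasso the northern horizon has $\psi\simeq42^\circ$. The north-facing slab of Ref. [4] was thus placed in essentially the best direction for a small detector.

## VI. Diurnal modulation

The polar block and the detector are both symmetric about the Earth's axis of rotation, so the total decay rate is exactly constant. The local rate, however, modulates strongly.

Consider a point far from the block, at angle $\psi$ and azimuth $\phi$ about $\hat z$. Take $m_\chi\gg m_N$, so that the deflection can be neglected. By Eq. (1), each incoming speed contributes a rate proportional to

$$\exp\big[\kappa_v\sin\alpha\sin\psi\,\cos(\omega t-\phi)\big],$$

where $\omega$ is the sidereal frequency. The escape speed may cut this off outside an interval centered on the peak.

For a distribution $e^{\eta\cos x}$ on the circle, the mean of $\cos x$ is $I_1(\eta)/I_0(\eta)$. This mean increases with $\eta$, and the cutoff can only raise it. All speeds peak at the same time. Writing $s=\langle s\rangle[1+A_1\cos(\omega t-\phi)+\dots]$, we therefore have

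$$A_1\ge\frac{2I_1(\eta_{\rm th})}{I_0(\eta_{\rm th})},\qquad\eta_{\rm th}=\kappa_{v_{\rm th}}\sin\alpha\sin\psi .\tag{21}$$

At $\psi=\alpha$ and $\delta=350$ keV, this gives $A_1\ge156\%$ for any lifetime. No nonnegative signal can exceed 200%. The 30% of Ref. [4] refers to a total rate that includes the enclosing shield, whereas Eq. (21) describes the block alone.

The rotation allows a search that needs no model of the static background. Take $h=\Lambda-\langle\Lambda\rangle$. Its daily average vanishes at every point. For the polar block, its integral over $D$ also vanishes at every time. If the live time is uniform in sidereal phase, any background of the form

$$b(\vec x,t)=b_1(\vec x)+b_2(t)$$

contributes nothing to the mean of the weighted sum. This covers an unidentified line at the same energy, steady radioactivity of the lead, and spatially uniform drifts. Such backgrounds still add to the variance, which can be measured from the data.

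For a nearly uniform background, the significance is given by Eq. (9) with $J$ replaced by $J_{\rm mod}=\langle\int_D(\Lambda-\langle\Lambda\rangle)^2\rangle$. In the point estimate this amounts to replacing $I_0(2\eta)$ by $I_0(2\eta)-I_0(\eta)^2$ in Eq. (19). For the rows of Table I,

$$J_{\rm mod}/J\simeq0.56\text{–}0.60 .\tag{22}$$

A 30% sinusoidal modulation retains only 4% of $J$, and the total rate from a shell retains none. For 100 m³ of lead, the modulation of the plume alone is estimated to need more than ten times less exposure than a shell whose background is known perfectly.

## VII. Conclusions

For a position-sensitive detector and the lead volumes considered here, one block on the polar axis is a better target than an enclosing shell. Equation (17) guarantees an improvement in cross-section reach of a factor of 3 for 100 m³ of lead at a JUNO-sized detector, and the benchmark estimate is about 5. Equations (12) and (14) limit what any other arrangement could add. The rotating plume also gives a directional signature without a measurement of any track.

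These results are ratios of statistical sensitivities for an idealized detector, and three qualifications apply.

1. We assumed a uniform background and perfect position reconstruction. The plume is meters wide, so a resolution of a few tens of centimeters should matter little. Radioactivity near the boundary will require a gap, as in the last two rows of Table I. An absolute projection needs the measured background map.
2. We held the wind fixed over the year. Equation (17) also assumes symmetry about the wind, although Eqs. (10)–(14) do not.
3. We omitted the signal from the rock. With the crustal abundance of Ref. [5], 10 km of rock is equivalent to 2.5 cm of lead, which by itself gives $J\lesssim15$ m⁵. The first three blocks of Table I give at least 7.9, 320 and 9300 m⁵. The rock therefore dilutes the gain in total significance when $V\lesssim100$ m³.

The rock signal is uniform across the detector, so it drops out of the analysis of Section VI. That analysis isolates the contribution of the lead, which is the part that Ref. [9] proposes to use to measure the decay length.

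## Appendix A: The constants in Eq. (17)

**The mean of $\nu$.** The average of $|\vec x-\vec y|^{-2}$ over a sphere $|\vec y|=y<\rho$ is $\sum_{k\ge0}y^{2k}/[(2k+1)\rho^{2k+2}]$. Averaging over the ball gives

$$\nu(\zeta)=\sum_{k\ge0}\frac{3\,\zeta^{2k}}{(2k+1)(2k+3)},\qquad\zeta=\frac a\rho .\tag{A-1}$$

In the measure $d\rho/\rho^2$, the variable $\zeta$ is uniform between the values $a\rho_\pm/(r^2-R^2)$. Since $a\le r-R$, these are at most $\rho_\pm/(r+R)$. Also $\rho_+(\alpha)\le(r+R)\cos\alpha$, so $\zeta\le\cos\alpha$. The ratio $(\nu-1)/\zeta^2$ increases with $\zeta$ and is below 0.271 at $\zeta=\cos42^\circ$.

With $z=r/(r+R)$, the second moment of $\zeta$ satisfies

$$\overline{\zeta^2}\le\Big(\cos^2\alpha-\tfrac13\sin^2\alpha\Big)z^2+\tfrac13(1-z)^2 .\tag{A-2}$$

The right side is convex on the allowed range $\frac12\le z\le1/(1+\sin\alpha)$, and its endpoint values are 0.184 and 0.198. Hence $\bar\nu<1+0.271\times0.199<1.054$.

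**The angular integral.** Put $x=2\sin(\theta/2)$, so that $H=(1-x^2)/2$ on $0\le x\le1$. Then

$$\int\frac{H^2}{f}\,d\Omega=\frac\pi{12}\int_0^1\frac{6x(1-x^2)^2}{f}\,dx .\tag{A-3}$$

The function $1/f=[\frac12-\frac1\pi\arcsin(x\cot\alpha/\sqrt{4-x^2})]^{-1}$ is a composition of increasing convex functions, so it is convex. Its values at $x=0,\frac12,1$ are 2, 2.4545 and 3.592. It lies below its chords, and so

$$1/f\le2+0.91\,x+1.37\max(x-\tfrac12,0).$$

With the normalized density $6x(1-x^2)^2$, the mean of $x$ is $16/35$. The mean of $\max(x-\frac12,0)$ is $\int_{1/2}^1(1-x^2)^3dx=0.0645$. The mean of $1/f$ is thus less than 2.51.

## Appendix B: The point estimates

Equation (19) gives:

| $\psi$ | 0° | 10° | 20° | 30° | 40° | 50° | 60° | 70° |
|---|---|---|---|---|---|---|---|---|
| $W$ | 0.036 | 0.053 | 0.103 | 0.165 | 0.192 | 0.155 | 0.086 | 0.033 |
| $I_0(\eta)^2/I_0(2\eta)$ | 1 | 0.79 | 0.55 | 0.43 | 0.36 | 0.33 | 0.30 | 0.29 |

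We summed $2\pi\sin\psi\,WL$ in steps of $5^\circ$, treating the square-root endpoint of $L$ separately. For the five rows of Table I this gives $\int WL\,d\Omega=11.5$, 9.7, 6.5, 8.2 and 6.8 m. As a check, the same rule gives $\int W\,d\Omega=0.533$, in agreement with the exact value $\kappa\coth\kappa/4\pi$.
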